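\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}[1]{\medskip\noindent{\em Proof#1}: }
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\I}{{\rm i}}
\newcommand{\AR}{{\cal A}}
\numberwithin{equation}{section}

\title{Zigzag graphene flakes, lozenge tilings and exponentially small eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We find the asymptotics of the spectral gap of the hexagonal graphene flake with $n$ rings along each zigzag side, known in chemistry as the HOMO--LUMO gap of the coronene series. It is $(1+o(1))\frac43\sqrt{2\pi n}\,(16/27)^n$. The next eigenvalues come in triples, and we give their asymptotics too, with constants. For hexagons with arbitrary sides the gap is a ratio of two binomial coefficients, up to a polynomial factor. For any tileable lattice polygon, convex or not, the exponentially small eigenvalues have a limit law on the logarithmic scale. It is given by a variational problem for lozenge tilings with dents along the boundary.
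\end{abstract}

\section{Introduction and main results}

The subject of this paper is the spectrum near zero of a large piece of the honeycomb lattice with a zigzag boundary. The main example is the regular hexagon of side $n$. It is the carbon skeleton of ${\rm C}_{6n^2}{\rm H}_{6n}$, that is, of benzene, coronene, circumcoronene and so on. The gap in the middle of its adjacency spectrum closes as $n\to\infty$, and the problem is to find how fast.

H\"uckel calculations for coronene go back to Coulson \cite{Cou}, and the approach of large benzenoids to the infinite lattice was studied by Stein and Brown \cite{SB} and by Hosoya et al.\ \cite{Ho}. The problem came back with graphene quantum dots. Zhang, Chang and Peeters \cite{ZCP} observed numerically that the lowest states of the zigzag hexagon sit at the middle of its sides; see also Heiskanen, Manninen and Akola \cite{HMA}. Zarenia, Chaves, Farias and Peeters \cite{ZCFP} fitted the gap by the power $n^{-3.23}$. To our knowledge no asymptotic formula has been proved, and the correct rate has not been predicted.

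Infinite straight edges are well understood. They carry states of energy exactly zero, found by Fujita et al.\ \cite{Fu}, counted by Akhmerov and Beenakker \cite{AB}, and analyzed for all rational directions by Fefferman, Fliss and Weinstein \cite{FFW}. In a finite flake the states of different edges interact. Wimmer, Akhmerov and Guinea \cite{WAG} argued heuristically, with numerical support, that the resulting energies spread over an exponentially large range.

The same graphs are central to the theory of tilings. The adjacency matrix is a Kasteleyn matrix \cite{Ka}, and the product of its positive eigenvalues counts lozenge tilings. Propp \cite[Problem 6]{Pr} asked what the individual eigenvalues mean. For the smallest ones, Theorems \ref{Tdent} and \ref{Tpoly} below give an answer on the honeycomb lattice.

\medbreak

Let $R$ be a {\bf region} of the triangular lattice bounded by a simple closed lattice curve, and assume that $R$ has a lozenge tiling. Color the unit triangles black and white according to their orientation, with $\nu$ of each color. The {\bf flake} $G$ is the graph whose vertices are these triangles, joined when they share a side. A {\bf boundary vertex} is a triangle with a side on $\pl R$. Let $K$ be the $\nu\times\nu$ adjacency matrix with white rows and black columns. The spectrum of $G$ consists of the numbers $\pm E_k$, where
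$$0<E_1\le E_2\le\dots\le E_\nu\le3$$
are the singular values of $K$. The {\bf gap} is $2E_1$.

\begin{theorem}\label{Treg}
Let $R$ be the regular hexagon of side $n$. For fixed $p\ge0$ and $i=1,2,3$, as $n\to\infty$,
\begin{equation}\label{main}
E_{3p+i}=(1+o(1))\,\frac23\sqrt{2\pi n}\;\frac1{p!}\Bigl(\frac{4n}9\Bigr)^p\Bigl(\frac{16}{27}\Bigr)^n .
\end{equation}
In particular the gap is $(1+o(1))\frac43\sqrt{2\pi n}\,(16/27)^n$.
\end{theorem}

The corresponding eigenvectors concentrate at the midpoints of the six sides (Corollary \ref{Cloc}). These are the points where the arctic circle of a random tiling \cite{CLP} touches the boundary.

Apart from parallelograms, the convex tileable regions are the hexagons with sides $a,b,c,a,b,c$. From here on, $C$ denotes a constant that may change from line to line.

\begin{theorem}\label{Tabc}
For the hexagon with sides $a\ge b\ge c\ge1$, set $S=a+b+c$. Then, with an absolute constant $C$,
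$$\frac1{CS^3}\;\le\;E_1\,\binom{a+b+c}{a}\Big/\binom{b+c}{b}\;\le\;2S^3 .$$
\end{theorem}

Now let $R$ be arbitrary. Delete $l\le k$ black and $l$ white boundary vertices from $G$; we call them {\bf dents}. Let $M_k$ be the largest number of perfect matchings of a graph obtained in this way. Thus $M_0$ is the number of tilings of $R$.

\begin{theorem}\label{Tdent}
For every such region and $1\le k\le\nu$, with an absolute constant $C$,
$$\frac{M_k}{M_0}\;\le\;\prod_{i=1}^k\max(1,E_i^{-1})\;\le\;(C\nu^2)^k\,\frac{M_k}{M_0}.$$
\end{theorem}

Finally, fix a tileable region $\Om$, not necessarily convex, with a corner at the origin, and let $R=N\Om$. Orient every lattice edge so that the black triangle lies on its left, and let $e_1,e_2,e_3$ be the three resulting unit vectors. Let $h_0$ be the function on $\pl\Om$ with $h_0(0)=0$ and slope $\frac13$ along each oriented side. Let $\AR$ be the set of Lipschitz functions $h$ on $\Om$ with $h(0)=0$ and $p_i:=\frac13-e_i\cdot\nabla h\ge0$ almost everywhere, for $i=1,2,3$. The entropy of lozenge tilings per unit area is
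$$\sigma(\nabla h)=-\frac2{\sqrt3\,\pi}\sum_{i=1}^3\int_0^{\pi p_i}\log(2\sin t)\,dt .$$
Define the {\bf number of dents} of $h$ and the {\bf constrained entropy} by
$$\ell(h)=\tfrac12{\rm Var}_{\pl\Om}(h-h_0),\qquad
\Phi(\kappa)=\max\Bigl\{\int_\Om\sigma(\nabla h)\;:\;h\in\AR,\ \ell(h)\le\kappa\Bigr\},$$
where Var is the total variation.

\begin{theorem}\label{Tpoly}
The function $\Phi$ is concave, strictly increasing on $[0,\kappa_*]$ and constant afterwards, where $\kappa_*=|\pl\Om|/6$. For the flakes $N\Om$ and every $\kappa>0$,
\begin{equation}\label{sumlaw}
\lim_{N\to\infty}\frac1{N^2}\sum_{i\le\kappa N}\log\max(1,E_i^{-1})=\Phi(\kappa)-\Phi(0).
\end{equation}
At every $\kappa>0$ where $\Phi$ is differentiable,
\begin{equation}\label{ptlaw}
\lim_{N\to\infty}\frac1N\log E_{\lceil\kappa N\rceil}=-\Phi'(\kappa).
\end{equation}
\end{theorem}

All four theorems concern the nearest-neighbor model. We give no rate for the $o(1)$ in (\ref{main}), and we do not compute $\Phi$ in closed form.

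\medbreak
\noindent{\bf Outline}. The small eigenvalues are controlled by the block $B$ of $K^{-1}$ between boundary vertices.

\noindent Section 2 compares $K^{-1}$ with $B$ and proves Theorem \ref{Tdent}.

\noindent Section 3 bounds $K^{-1}$ for a hexagon by means of Kuperberg's $\mathfrak{sl}_2$-model \cite{Ku1}, computes $B$, and proves Theorem \ref{Tabc}.

\noindent Section 4 shows that, for the regular hexagon, passing from $K^{-1}$ to $B$ changes the top singular values only by a factor $1+o(1)$.

\noindent Section 5 shows that $B$ is asymptotically a Cauchy kernel with Gaussian weights at six points. This gives Theorem \ref{Treg}.

\noindent Section 6 derives Theorem \ref{Tpoly} from the variational principle for tilings.

\section{The boundary block of $K^{-1}$ and tilings with dents}

Write $s_1(X)\ge s_2(X)\ge\dots$ for the singular values of a matrix $X$, completed by zeros, so that $s_k(K^{-1})=E_k^{-1}$. Norms are Euclidean or operator norms. Let $\Pi$ and $\Pi'$ be the restrictions to the black and to the white boundary vertices, and set
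$$B=\Pi K^{-1}\Pi'^\top .$$

\begin{proposition}\label{Pcomp}
For $1\le k\le\nu$ we have $s_k(B)\le E_k^{-1}\le C\nu\,(1+s_k(B))$.
\end{proposition}

The proof rests on the following Lemma.

\begin{lemma}\label{Lpoinc}
Every function $f$ on the black vertices satisfies
$$\|f\|\le\Lambda(\|Kf\|+\|\Pi f\|),\qquad\Lambda=C\sqrt\nu .$$
The same holds for white functions, with $K^\top$ and $\Pi'$.
\end{lemma}

\pf{} Extend $f$ by zero. The adjacency operator $K_\infty$ of the whole lattice is the Fourier multiplier $1+e^{\I\theta_1}+e^{\I\theta_2}$. Its modulus is at least a constant times the distance to its two zeros. Since $|\hat f|^2\le\nu\|f\|^2$, the discs of radius $1/(C\sqrt\nu)$ about these zeros carry at most half of $\|f\|^2$. Hence $\|f\|\le C\sqrt\nu\,\|K_\infty f\|$. Inside $G$ the function $K_\infty f$ equals $Kf$. Outside $G$ it depends only on $\Pi f$ and has norm at most $3\|\Pi f\|$.\qed

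\pf{ of Proposition \ref{Pcomp}} The first inequality holds because $B$ is a submatrix of $K^{-1}$. By Lemma \ref{Lpoinc}, $\|K^{-1}g\|\le\Lambda(\|g\|+\|\Pi K^{-1}g\|)$ for all $g$. The min-max principle then gives $s_k(K^{-1})\le\Lambda(1+s_k(\Pi K^{-1}))$. The same argument, applied to the transpose of $\Pi K^{-1}$, gives $s_k(\Pi K^{-1})\le\Lambda(1+s_k(B))$.\qed

\pf{ of Theorem \ref{Tdent}} We first recall the classical sign rule \cite{DL,Ka}. Let $G'$ be $G$ with $l$ dents of each color. Two perfect matchings of $G'$ differ by alternating cycles. Such a cycle encloses no boundary vertex, so the vertices inside it are matched among themselves and their number is even. By Euler's formula, a cycle of length $2m$ around $t$ hexagons encloses $2t+1-m$ vertices. So $m$ is odd, and all terms of the determinant for $G'$ have the same sign.

By Jacobi's theorem on complementary minors, each $l\times l$ minor of $B$ therefore equals, up to sign, the number of perfect matchings of the corresponding $G'$ divided by $M_0$. Now
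$$\prod_{i\le k}\max(1,s_i(B))=\max_{0\le l\le k}\|\wedge^lB\|,$$
and $\|\wedge^lB\|$ lies between the largest modulus of an $l\times l$ minor and $\nu^l$ times that number. Proposition \ref{Pcomp} completes the proof.\qed

\section{The hexagon: an $\mathfrak{sl}_2$-bound and the entries of $B$}

Put $(L_1,L_2,L_3)=(b+c-1,\,a+c-1,\,a+b-1)$. The vertices of the hexagonal flake are the integer triples $\mathbf m=(m_1,m_2,m_3)$ with $0\le m_\alpha\le L_\alpha$ and sum $S-2$ (black) or $S-1$ (white). An edge raises one coordinate by one. The black side $\alpha$ is $\{m_\alpha=L_\alpha\}$, and the white side opposite to it is $\{m_\alpha=0\}$. Define the {\bf weight}
$$\om(\mathbf m)=\prod_{\alpha=1}^3\frac{(L_\alpha-m_\alpha)!}{m_\alpha!},\qquad W={\rm diag}(\om).$$
The antipodal map $m_\alpha\mapsto L_\alpha-m_\alpha$ is an automorphism of the flake. It exchanges the colors and sends $\om$ to $1/\om$.

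\begin{proposition}\label{Psl2}
We have $K^{-1}=W^{1/2}F^{-1}W^{-1/2}$ with $\|F^{-1}\|\le1$.
\end{proposition}

\pf{} This is the unitary form of the model in \cite{Ku1}. The matrix $F=W^{-1/2}KW^{1/2}$ has the entry $\sqrt{(m_\alpha+1)(L_\alpha-m_\alpha)}$ on the edge that raises $m_\alpha$. So $F$ is the lowering operator of $\mathfrak{sl}_2$, in an orthonormal basis, on the tensor product of the irreducible representations of dimensions $L_\alpha+1$, restricted to weight $1$. On that weight space the commutation relation reads $F^*F=FF^*+1\ge1$.\qed

For an index $0\le j\le a-1$ write $j'=a-1-j$. The first black side and the opposite white side consist of the vertices
$$u_j=(L_1,j,j'),\qquad v_k=(0,c+k,b+k'),$$
and
\begin{equation}\label{omj}
\om_j:=\om(u_j)=\frac{(b+j)!\,(c+j')!}{(b+c-1)!\,j!\,j'!}.
\end{equation}
For $0\le j\le m\le a-1$ define
$$\phi_m(j)=\binom mj(b+j)!\,(c+m-1-j)!,\qquad N_m=m!\,(b+c+m)!\,(b-1)!\,(c-1)!,$$
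and set $\phi_m(j)=0$ for $j>m$. Let $\phi_m^*$ be $\phi_m$ with $b$ and $c$ exchanged. We identify a function $f$ on the vertices with the polynomial $\sum f(\mathbf m)x^{m_1}y^{m_2}z^{m_3}$.

\begin{proposition}\label{Pinv}
Let $Kf=g$, and let $g_i$ be the coefficient of $y^{c+i}z^{b+i'}$ in $g(-y-z,y,z)$. Then
\begin{equation}\label{inv}
f(u_j)=(-1)^{b+c+1+j}\sum_{m=0}^{a-1}\frac{\phi_m(j)}{N_m}\sum_{i=0}^m(-1)^i\phi_m^*(i)\,g_i .
\end{equation}
\end{proposition}

The reduction of $K$ to a binomial Toeplitz matrix is known \cite{Ku2}, and so is the inverse of that matrix (see \cite{HP} for $b=c$). Ciucu and Fischer \cite{CF} gave hypergeometric formulas for hexagons with two dents. We include a proof because we need this particular form, with its signs.

\pf{} The equation $Kf=g$ says that, modulo $y^{a+c}$ and $z^{a+b}$,
$$(x+y+z)f=g+x^{b+c}\sum_jf(u_j)\,y^jz^{j'} .$$
Set $x=-y-z$ and take the coefficient of $y^{c+i}z^{b+i'}$. This gives
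$$\sum_jT(i,j)(-1)^jf(u_j)=(-1)^{b+c+1+i}g_i,\qquad T(i,j)=(-1)^{i-j}\binom{b+c}{c+i-j}.$$
To invert $T$, write
$$(T\phi_m)(i)=(b+c)!\sum_{j=0}^m(-1)^{i-j}\binom mj\,\frac{(b+j)!}{(b+j-i)!}\,\frac{(c+m-1-j)!}{(c+i-j)!}.$$
For $i<m$ the two fractions are polynomials in $j$ of degrees $i$ and $m-1-i$, so the sum vanishes. For $i=m$ their product is $P(j)/(t-j)$, with $\deg P=m$ and $t=c+m$. By partial fractions the sum is $m!\,P(t)/\prod_{j=0}^m(t-j)$, whence
$$(T\phi_m)(m)=\frac{m!\,(b+c+m)!\,(c-1)!}{(c+m)!}.$$
Transposing $T$ exchanges $b$ and $c$. Therefore $\langle\phi_l^*,T\phi_m\rangle=N_m\delta_{lm}$, and $T^{-1}(j,i)=\sum_m\phi_m(j)\phi_m^*(i)/N_m$.\qed

\pf{ of Theorem \ref{Tabc}} Set
$$\gamma_a=\binom Sa\Big/\binom{b+c}b=\binom Sa^2\,\frac{a!\,b!\,c!}{S!},$$
and define $\gamma_b,\gamma_c$ in the same way. Since $c\le b\le a\le S-b$, we have $\gamma_a\ge\gamma_b\ge\gamma_c$ and $\gamma_a\ge1$. Vandermonde's convolution gives $\sum_j\om_j=\gamma_a\,a(b+c)/(b+c+1)$, and so
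$$\gamma_a/2\le\max_j\om_j\le a\gamma_a .$$
The analogous bounds hold on the other two black sides. Proposition \ref{Psl2} and the antipodal symmetry now give $\|B\|\le S\gamma_a$. As $\nu\le S^2$, Proposition \ref{Pcomp} yields $E_1^{-1}\le CS^3\gamma_a$.

For the other inequality take $g=\delta_{v_k}$ in (\ref{inv}), so that $g_i=\delta_{ik}$. All terms of the sum then have the same sign. Choosing $k=j'$ and keeping only $m=a-1$, we get
$$|K^{-1}(u_j,v_{j'})|\ge\frac{\om_j^2}{\gamma_a}\cdot\frac{S\,bc}{a\,(b+c)^2(b+j)(c+j')}\ge\frac{2\,\om_j^2}{S^3\gamma_a}.$$
Maximizing over $j$ gives $E_1^{-1}\ge\gamma_a/(2S^3)$.\qed

{\bf The regular hexagon}. In the rest of this section and in Sections 4 and 5, $a=b=c=n$ and $L=2n-1$. Number the vertices of the sides cyclically: on the black side $\alpha$ by $(m_{\alpha+1},m_{\alpha+2})=(j,j')$, and on the white side $\beta$ by $(m_{\beta+1},m_{\beta+2})=(n+k,n+k')$. By rotational symmetry, the $(\alpha,\beta)$-block of $B$ depends only on $d=\beta-\alpha$ mod $3$. Call it $B_d$. Write $[t]_r=t(t-1)\cdots(t-r+1)$ and
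$$D_n=\frac{(2n-1)!^2}{(n-1)!\,(3n-1)!}.$$

\begin{corollary}\label{CB}
We have $B_{-1}(j,k)=B_1(j',k')$ and
\begin{align}
B_0(j,k)&=-(-1)^{j+k}D_n\,\om_j\om_k\sum_{r=0}^{n-1}\frac{[3n-1]_r\,[j']_r\,[k']_r}{[n-1]_r\,[n+j']_{r+1}\,[n+k']_{r+1}},\label{B0}\\
B_1(j,k)&=(-1)^{j+k}D_n\,\om_j\om_k\sum_{r=0}^{n-1}\frac{[3n-1]_r\,[j']_r}{[n+j']_{r+1}\,[n+k]_{r+1}}.\label{B1}
\end{align}
\end{corollary}

\pf{} The first identity comes from exchanging $y$ and $z$. Put $m=n-1-r$ in (\ref{inv}). Then
$$\phi_m(j)=\phi_m^*(j)=m!\,L!\,\om_j\frac{[j']_r}{[n+j']_{r+1}},\qquad N_m=m!\,(3n-1-r)!\,(n-1)!^2,$$
and $g_i=\delta_{ik}$ gives (\ref{B0}).

For (\ref{B1}) take $g=x^{n+k'}z^{n+k}$, so that $g_i=(-1)^{n+k'}\binom{n+k'}{n+i}$. We have
$$\sum_i(-1)^i\phi_m(i)\binom{n+k'}{n+i}=(n+k')!\,(m+k)!\sum_i(-1)^i\binom mi\binom{n+m-1-i}{k'-i}.$$
The last sum is the coefficient of $t^{k'}$ in $(1+t)^{n-1}$. So the right hand side equals $(n-1)!\,L!\,\om_k/[n+k]_{r+1}$. Finally $(-1)^{n+k'+1}=(-1)^k$.\qed

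For $n=2$, formula (\ref{B1}) gives $|B_1(0,0)|=7/10$. This is the known probability of a corner edge in a random perfect matching of coronene \cite{Pr}.

\section{Localization of the low states on the boundary}

Extend (\ref{omj}) to real $j\in[0,n-1]$ by the Gamma function, and let $\om_*$ be its value at $j=(n-1)/2$. Stirling's formula gives
\begin{equation}\label{stir}
\om_*\sim\sqrt{\frac n\pi}\Bigl(\frac{27}{16}\Bigr)^n,\qquad D_n\sim\frac{\sqrt3}2\Bigl(\frac{16}{27}\Bigr)^n .
\end{equation}

\begin{proposition}\label{Ploc}
Fix $A>0$. Uniformly over all black functions $f$ with $\|f\|=1$ and $\|Kf\|\le n^A/\om_*$, we have $\|\Pi f\|=1-o(1)$. The same holds for white functions and $K^\top$.
\end{proposition}

Before the proof we describe the weight $\om$. Set
$$\xi_j=\frac{j'-j}{2n},\qquad w_j=\frac{\om_j}{\om_*}.$$
Call $\{m_\alpha=L-r\}$ a {\bf row of depth} $r$. The largest coordinate of a black vertex is at least $n$, so every black vertex lies in a row of depth at most $n-1$.

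\begin{lemma}\label{Lweight}
{\rm(i)} We have $w_j\le e^{-n\xi_j^2/4}$ for all $j$, and $w_j=e^{-(4/3+o(1))n\xi_j^2}$ when $\xi_j=o(1)$.

\noindent{\rm(ii)} Every black vertex has $\om\le\om_*$. For fixed $r_0$, the black vertices in rows of depth $r_0\le r\le n-1$ have $\om=O(n^{-r_0}\om_*)$.
\end{lemma}

\pf{} (i) The function $\log\om_j$ is symmetric about $(n-1)/2$, and $j-(n-1)/2=-n\xi_j$. Its second derivative in $j$ is
$$-\sum_{i=1}^n\bigl((j+i)^{-2}+(j'+i)^{-2}\bigr).$$
This is at most $-1/(2n)$ everywhere, and equals $-(8+o(1))/(3n)$ when $\xi_j=o(1)$.

(ii) Let $q(t)=t(2n-t)$. Raising $m_\alpha$ by one divides $\om$ by $q(m_\alpha+1)$. In the row $m_1=L-r$ we have
$$q(m_3)-q(m_2+1)=(m_3-m_2-1)(n-r).$$
So the maximum $\mu_r$ of $\om$ over this row is attained where $|m_2-m_3|\le1$. For $r\le n-2$ it follows that
$$\frac{\mu_{r+1}}{\mu_r}=\frac{q(r+1)}{q(t)},\qquad t=\Bigl\lfloor\frac{n+r+1}2\Bigr\rfloor .$$
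Here $\max(r+1,n/2)\le t\le n$, and $q$ increases on $[0,n]$. Hence the ratio is at most $\min(1,8(r+1)/(3n))$. Also $\mu_0\le\om_*$ by (i).\qed

\pf{ of Proposition \ref{Ploc}} By Lemma \ref{Lweight}(ii) and the antipodal symmetry, $1/\om\le\om_*$ on the white vertices. So Proposition \ref{Psl2} gives, for each black $u$,
\begin{equation}\label{point}
|f(u)|\le(\om(u)\,\om_*)^{1/2}\|Kf\|\le n^A(\om(u)/\om_*)^{1/2}.
\end{equation}
Fix an integer $r_0>2A+2$. There are $3n^2$ black vertices. By (\ref{point}) and Lemma \ref{Lweight}(ii), the part of $f$ in the rows of depth $r_0\le r\le n-1$ has norm $O(n^{A+1-r_0/2})=o(1)$.

It remains to treat the depths $1\le r<r_0$. Let $f_r(y,z)$ be the coefficient of $x^{L-r}$ in $f$. For $r<n$, the coefficient of $x^{L-r}$ in $Kf$ is exactly $f_{r+1}+(y+z)f_r$. Since $\|Kf\|=o(1)$, we get
$$f_r=(-y-z)^rf_0+o(1),\qquad 0\le r\le r_0 .$$
In particular $\|(y+z)^{r_0}f_0\|=o(1)$. The theorems of Parseval and H\"older then give, for $1\le r<r_0$,
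$$\|(y+z)^rf_0\|\le\|f_0\|^{1-r/r_0}\,\|(y+z)^{r_0}f_0\|^{r/r_0}=o(1).$$
The same applies to the other two black sides. The statement for white functions follows by the antipodal map.\qed

\begin{corollary}\label{Ctransfer}
Fix $k$ and $A>0$. If $s_k(B)\ge n^{-A}\om_*$ for all large $n$, then $E_k\,s_k(B)\to1$.
\end{corollary}

\pf{} Split the singular value decomposition as $K^{-1}=U\Sigma V^\top+Y$, where $\Sigma$ contains the singular values that are at least $n^{-A-1}\om_*$. Since $E_k^{-1}\ge s_k(B)$, the first $k$ of them belong to $\Sigma$, and $\|Y\|\le s_k(B)/n$. Proposition \ref{Ploc}, with $A+1$ in place of $A$, applies to all unit vectors in the ranges of $U$ and $V$. So $\Pi U$ and $\Pi'V$ are injective, with all singular values $1-o(1)$. Hence
$$E_k^{-1}\ge s_k(B)\ge(1-o(1))E_k^{-1}-s_k(B)/n ,$$
which proves the claim.\qed

\section{The matrix $B$ as a Cauchy kernel, for $n\to\infty$}

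Introduce {\bf angles} $\theta_j\in(-\pi/6,\pi/6)$ along each side by $\xi_j=\frac{\sqrt3}2\tan\theta_j$. By (\ref{stir}),
\begin{equation}\label{Cn}
C_n:=\frac{D_n\,\om_*^2}{n^2}\sim\frac{\sqrt3}{2\pi n}\Bigl(\frac{27}{16}\Bigr)^n .
\end{equation}

\begin{proposition}\label{Pcauchy}
There are $\vr>0$ and, for large $n$, holomorphic functions $J_{n,d}$ on the bidisc $|\theta|,|\tilde\theta|<2\vr$ such that
$$B_d(j,k)=-(-1)^{j+k}\,C_n\,w_jw_k\,J_{n,d}(\theta_j,\theta_k)\quad\mbox{for }|\theta_j|,|\theta_k|\le\vr .$$
Moreover, uniformly on the bidisc,
\begin{equation}\label{Jlim}
\lim_{n\to\infty}J_{n,d}(\theta,\tilde\theta)=\frac23\,\frac{\cos\theta\,\cos\tilde\theta}{\cos(\theta+\tilde\theta-2\pi d/3)} .
\end{equation}
\end{proposition}

\pf{} Put $\xi=\frac{\sqrt3}2\tan\theta$ and $\tilde\xi=\frac{\sqrt3}2\tan\tilde\theta$. In the sums (\ref{B0}) and (\ref{B1}) substitute
$$j'=\tfrac{n-1}2+n\xi,\qquad k'=\tfrac{n-1}2+n\tilde\xi,\qquad k=\tfrac{n-1}2-n\tilde\xi,$$
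keep only the terms with $r\le0.51n$, and multiply by $n^2$. The two resulting functions are, by definition, $J_{n,0}$ and $-J_{n,1}$. For small $\vr$ and integer $j$ with $|\theta_j|\le\vr$, the omitted terms vanish because of the factor $[j']_r$.

{\bf A uniform bound}. Let $t=r/n\in[0,0.51]$. Up to $O(\vr+1/n)$, the ratio of consecutive terms in the two sums is
$$\frac{(3-t)(\frac12-t)^2}{(1-t)(\frac32-t)^2}\qquad\mbox{and}\qquad\frac{(3-t)(\frac12-t)}{(\frac32-t)^2},$$
respectively. Both have modulus at most $2/3$. So, for small $\vr$ and large $n$, the terms are holomorphic and $O((3/4)^r)$ on the bidisc.

{\bf The limit}. We may now pass to the limit term by term. The sums become geometric series, whose values are the reciprocals of
\begin{align*}
(\tfrac32+\xi)(\tfrac32+\tilde\xi)-3(\tfrac12+\xi)(\tfrac12+\tilde\xi)&=\frac32\,\frac{\cos(\theta+\tilde\theta)}{\cos\theta\cos\tilde\theta},\\
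(\tfrac32+\xi)(\tfrac32-\tilde\xi)-3(\tfrac12+\xi)&=-\frac32\,\frac{\cos(\theta+\tilde\theta-2\pi/3)}{\cos\theta\cos\tilde\theta}.
\end{align*}
This proves (\ref{Jlim}) for $d=0,1$. For $d=-1$, set $J_{n,-1}(\theta,\tilde\theta)=J_{n,1}(-\theta,-\tilde\theta)$.\qed

The weights $w_j$ confine the angles to a window of size $n^{-1/2}$. To read off the singular values we need a weighted version of the flat limit of kernel matrices, studied by Barthelm\'e and Usevich \cite{BU}.

\begin{lemma}\label{Lflat}
Let $J_n$ be holomorphic on the bidisc above and converge uniformly to $\sum c_{qq'}\theta^q\tilde\theta^{q'}$. Assume that all $\delta_l=\det(c_{qq'})_{0\le q,q'<l}$ are nonzero, and put $\delta_0=1$. Then the matrix $X_n=(w_jw_kJ_n(\theta_j,\theta_k))_{|\theta_j|,|\theta_k|\le\vr}$ satisfies, for fixed $p\ge0$,
$$s_{p+1}(X_n)\sim\Bigl|\frac{\delta_{p+1}}{\delta_p}\Bigr|\,\frac{\sqrt3}2\sqrt{\frac{\pi n}2}\,\frac{p!}{(4n)^p}.$$
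\end{lemma}

\pf{} Fix $P>2p+1$. Let $V$ be the matrix with columns $\bigl(n^{-1/4}w_j(\sqrt n\,\theta_j)^q\bigr)_j$, for $0\le q<P$. Near zero the spacing of the $\theta_j$ is asymptotic to $2/(\sqrt3\,n)$. So Lemma \ref{Lweight}(i) and dominated convergence give
$$(V^\top V)_{qq'}\to\frac{\sqrt3}2\int_{\mathbb R}t^{q+q'}e^{-2t^2}dt .$$
By the norms of the monic Hermite polynomials, the leading $l\times l$ minor of this limit is
$$g_l=\prod_{q<l}\frac{\sqrt3}2\sqrt{\frac\pi2}\,\frac{q!}{4^q}.$$

Let $c(n)$ be the $P\times P$ matrix of Taylor coefficients of $J_n$, and let $\Delta={\rm diag}(n^{-q/2})$. The Taylor remainder is $O(|\theta|^P+|\tilde\theta|^P)$, uniformly in $n$. Therefore, in operator norm,
$$X_n=\sqrt n\;V\Delta\,c(n)\,\Delta V^\top+O(n^{(1-P)/2}).$$
For $l\le P$, the matrix $n^{l(l-1)/2}\wedge^l(\Delta\,c(n)\,\Delta)$ converges. Its limit has a single nonzero entry, namely $\delta_l$, in the row and column $\{0,\dots,l-1\}$. As $V$ is bounded, the product of the $l$ largest singular values of $V\Delta\,c(n)\,\Delta V^\top$ is asymptotic to $n^{-l(l-1)/2}|\delta_l|\,g_l$.

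Divide the case $l=p+1$ by the case $l=p$. The remainder is $o(n^{1/2-p})$, so it does not affect the result.\qed

\pf{ of Theorem \ref{Treg}} Replace by zero the entries of $B$ with $|\theta_j|>\vr$ or $|\theta_k|>\vr$. On a white side the vertex with index $k$ has $1/\om=\om_k$. So, by Proposition \ref{Psl2} and Lemma \ref{Lweight}(i), this changes $B$ by $O(\om_*e^{-n/C})$ in norm. The signs $(-1)^{j+k}$ do not affect singular values.

The remaining matrix is block circulant. The Fourier transform on $\mathbb Z/3$ splits it into three blocks $-C_nX_n^{(\lambda)}$, for $\lambda=-1,0,1$. Here $X_n^{(\lambda)}$ is the matrix of Lemma \ref{Lflat} with
$$J_n=\sum_de^{2\pi\I\lambda d/3}J_{n,d}.$$
Expanding $1/\cos t=2\sum_{m\ge0}(-1)^me^{(2m+1)\I t}$ for ${\rm Im}\,t>0$, one finds
$$\sum_{d\ {\rm mod}\ 3}\frac{e^{2\pi\I\lambda d/3}}{\cos(t-2\pi d/3)}=-(-1)^\lambda\,\frac{3e^{-2\I\lambda t}}{\cos3t}.$$
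By (\ref{Jlim}) and the addition formula for $\cos(3\theta+3\tilde\theta)$, the limit of $J_n$ is therefore
$$\pm2\sum_{p\ge0}9^p\,\eta_p(\theta)\,\eta_p(\tilde\theta),\qquad
\eta_p(\theta)=e^{-2\I\lambda\theta}\,\frac{\cos\theta}{\cos3\theta}\Bigl(\frac{\tan3\theta}3\Bigr)^p .$$
Since $\eta_p(\theta)=\theta^p+O(\theta^{p+1})$, this is a triangular factorization of the Taylor matrix. Thus $|\delta_{p+1}/\delta_p|=2\cdot9^p$ for each of the three values of $\lambda$. Lemma \ref{Lflat} and (\ref{Cn}) now give, for $i=1,2,3$,
$$s_{3p+i}(B)\sim C_n\sqrt{\frac{3\pi n}2}\;p!\Bigl(\frac9{4n}\Bigr)^p\sim\frac3{2\sqrt{2\pi n}}\;p!\Bigl(\frac9{4n}\Bigr)^p\Bigl(\frac{27}{16}\Bigr)^n .$$
This is of order $n^{-p-1}\om_*$. Hence the entries replaced by zero are negligible, and Corollary \ref{Ctransfer} applies. It gives (\ref{main}).\qed

\begin{corollary}\label{Cloc}
For fixed $k$, a normalized eigenvector of the regular hexagon with eigenvalue $\pm E_k$ has all but $o(1)$ of its mass on the boundary vertices within distance $\sqrt n\log n$ of the midpoints of the sides.
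\end{corollary}

\pf{} By (\ref{main}) and (\ref{stir}), the normalized black and white parts of the eigenvector satisfy the hypothesis of Proposition \ref{Ploc} for some $A$. So they concentrate on the boundary. At distance more than $\sqrt n\log n$ from the midpoint of a side, (\ref{point}) and Lemma \ref{Lweight}(i) bound them by $n^Ae^{-(\log n)^2/8}$.\qed

\section{General polygons and the variational problem}

A {\bf height function} on $N\Om$ is a function $H$ on its lattice points, with $H(0)=0$, whose increment along each oriented edge is $\frac13$ or $-\frac23$. Every triangle has exactly one side with increment $-\frac23$. This side is the short diagonal of the lozenge that covers the triangle. If it lies on the boundary, the lozenge sticks out of the region and the triangle is a dent.

Conversely, take a perfect matching of the dented flake and choose a boundary side of each dent. As $\Om$ is simply connected, these data define a height function. So the height functions with prescribed boundary values correspond to the perfect matchings of one dented flake. The rescaled piecewise affine extension $\bar H=H(N\,\cdot)/N$ belongs to $\AR$.

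We use the variational principle of Cohn, Kenyon and Propp \cite{CKP}, in the following form; see \cite[Lecture 5]{Go} for lozenges.

\begin{proposition}[\cite{CKP}]\label{Pckp}
The function $\sigma$ is concave, with a unique maximum at slope zero, and $\int_\Om\sigma(\nabla h)$ is upper semicontinuous on the compact set $\AR$. Let $H_N$ be height functions on $N\Om$ with $\bar H_N\to h$ uniformly. Let $Z_N$ be the number of height functions that agree with $H_N$ on the boundary. Then
$$\lim_{N\to\infty}\frac{\log Z_N}{N^2}=\max\Bigl\{\int_\Om\sigma(\nabla\tilde h)\;:\;\tilde h\in\AR,\ \tilde h=h\mbox{ on }\pl\Om\Bigr\}.$$
\end{proposition}

\pf{ of Theorem \ref{Tpoly}} {\bf The function $\Phi$}. For $h\in\AR$, the difference $h-h_0$ is nonincreasing along each oriented side of $\Om$. So $\ell(h)$ is an affine function of the values of $h$ at the corners. In particular $\ell$ is continuous and affine on the convex set $\AR$. It follows that $\Phi$ is concave and nondecreasing, and hence continuous for $\kappa>0$.

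The unique unconstrained maximizer is $h=0$, and $\ell(0)=|\pl\Om|/6=\kappa_*$. So $\Phi(\kappa)$ takes its largest value exactly when $\kappa\ge\kappa_*$. By concavity, $\Phi$ is strictly increasing on $[0,\kappa_*]$.

{\bf The growth of $M_k$}. Each dent changes $H-Nh_0(\cdot/N)$ by one along the boundary, downwards for one color and upwards for the other. Hence a height function $H$ has exactly $N\ell(\bar H)$ dents of each color. We claim that
\begin{equation}\label{Mlim}
\lim_{N\to\infty}N^{-2}\log M_{\lfloor\kappa N\rfloor}=\Phi(\kappa),\qquad\kappa\ge0 .
\end{equation}
For $\kappa=0$ this is Proposition \ref{Pckp}. Let $\kappa>0$.

For the upper bound, choose height functions $H_N$ whose dents realize $M_{\lfloor\kappa N\rfloor}$. Every subsequence of $\bar H_N$ has a further subsequence that converges to some $h\in\AR$ with $\ell(h)\le\kappa$. Proposition \ref{Pckp} then bounds the upper limit by $\Phi(\kappa)$.

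For the lower bound, take $h\in\AR$ with $\ell(h)<\kappa$. At a given lattice point $v$, all height functions take the same value mod $1$. Let $H_N(v)$ be the largest number in that class not exceeding $Nh(v/N)$. The increments of $Nh(\cdot/N)$ along oriented edges lie in $[-\frac23,\frac13]$. So those of $H_N$ lie in $(-\frac53,\frac43)$ and are congruent to $\frac13$ mod $1$. Thus $H_N$ is a height function, and $\bar H_N\to h$. For large $N$ it has at most $\kappa N$ dents of each color. By Proposition \ref{Pckp} the lower limit is at least $\sup_{\kappa'<\kappa}\Phi(\kappa')=\Phi(\kappa)$. This proves (\ref{Mlim}).

{\bf The eigenvalues}. For $k=\lfloor\kappa N\rfloor$, the factor $(C\nu^2)^k$ in Theorem \ref{Tdent} is $e^{O(N\log N)}$. So (\ref{Mlim}) implies (\ref{sumlaw}).

The numbers $N^{-1}\log\max(1,E_i^{-1})$ decrease with $i$. The one with $i=\lceil\kappa N\rceil$ therefore lies between their averages over $\kappa N<i\le(\kappa+\delta)N$ and over $(\kappa-\delta)N<i\le\kappa N$. By (\ref{sumlaw}) these averages tend to the two difference quotients of $\Phi$ at $\kappa$. Letting $\delta\to0$ and using $E_i\le3$ gives (\ref{ptlaw}).\qed

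The density of zero modes on an infinite zigzag edge is $\frac13$ per unit length \cite{AB}. In a finite polygon, asymptotically all of them keep exponentially small energies.

\begin{corollary}
Let ${\cal N}_N(s)$ be the number of eigenvalues of the flake $N\Om$ in $[-e^{-sN},e^{-sN}]$. Then
$$\lim_{s\to0^+}\liminf_{N\to\infty}\frac{{\cal N}_N(s)}N=\lim_{s\to0^+}\limsup_{N\to\infty}\frac{{\cal N}_N(s)}N=\frac{|\pl\Om|}3 .$$
\end{corollary}

\pf{} The eigenvalues come in pairs $\pm E_i$. We have $\Phi'(\kappa)>0$ for almost every $\kappa<\kappa_*$ and $\Phi'(\kappa)=0$ for $\kappa>\kappa_*$. Now apply (\ref{ptlaw}).\qed

\end{document}
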